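\documentclass[11pt, letterpaper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, enumitem, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Theorem \ref{thm:main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Vs}{\mathscr V}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
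\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[Noetherian connected graded Hopf algebras]{Noetherian connected graded Hopf algebras and the Sierra--Walton conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, every Noetherian connected graded Hopf algebra is obtained from an enveloping algebra by finitely many Ore extensions. As a consequence, the question of Brown and Goodearl for these Hopf algebras is equivalent to the Sierra--Walton conjecture for graded Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic $0$. Brown and Goodearl \cite{BG} asked whether all Noetherian Hopf algebras have finite injective dimension. For a connected Hopf algebra of finite Gelfand--Kirillov (GK) dimension the answer is yes, by a theorem of Zhuang \cite{Zh}. But it is not known whether a Noetherian connected Hopf algebra must have finite GK-dimension, see \cite[Remarks 3.7]{Br}. In the cocommutative case this is an old question on Lie algebras \cite{AS}, now known as the Sierra--Walton Conjecture.

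\begin{conjecture}\label{conj:SW} \cite{SW}
If $L$ is a Lie algebra and $U(L)$ is Noetherian, then $L$ has finite dimension.
\end{conjecture}

Sierra and Walton proved it for the Witt algebra, and Buzaglo \cite{Bu} for the Krichever--Novikov algebras; subalgebras of the latter are treated in \cite{BI}. Andruskiewitsch and Mathieu \cite{AM} settled the case of simple $\Z^n$-graded Lie algebras, and Mathieu \cite{M2} that of perfect $\Z^n$-graded Lie algebras. For positive characteristic, see \cite{ST}.

As is pointed out in \cite{AM} and \cite{Br}, Noetherian Hopf algebras cannot be classified without deciding Conjecture \ref{conj:SW}. We are concerned with the opposite implication: would the Conjecture be enough? A connected Hopf algebra can be very far from cocommutative. Even a graded one may have finitely many generators, a finite-dimensional space of primitive elements and infinite GK-dimension, see Remark \ref{rem:example}. Our main result says that, in the graded case, the Noetherian condition excludes all such behaviour. We write $P(H)$ for the Lie algebra of primitive elements of $H$.

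\begin{theorem}\label{thm:main}
Let $H$ be a Noetherian connected graded Hopf algebra. For $N$ large enough, the Lie algebra $L=P(H)_{\geq N}$ is such that
\begin{align*}
H=U(L)[x_1;\partial_1]\cdots[x_r;\partial_r]
\end{align*}
is an iterated Ore extension of finite length, every step of which is a graded Hopf subalgebra of $H$.
\end{theorem}

Conversely, such an extension is Noetherian if and only if $U(L)$ is. So Theorem \ref{thm:main} reduces the description of the Noetherian connected graded Hopf algebras to that of the Noetherian enveloping algebras. When $H$ has finite GK-dimension, it is the theorem of Zhou, Shen and Lu \cite{ZSL}, with $L=0$. The point here is that no hypothesis is made on the growth of $H$.

\begin{theorem}\label{thm:equiv}
For a Noetherian connected graded Hopf algebra $H$, the following properties are equivalent.
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
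\item $P(H)$ is finite-dimensional.
\item $H$ has finite GK-dimension.
\item $H$ is Artin--Schelter regular, Auslander regular and Cohen--Macaulay.
\item $H$ has finite injective dimension.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:conj}
The following statements are equivalent.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item Conjecture \ref{conj:SW} holds for positively graded Lie algebras.
\item Conjecture \ref{conj:SW} holds for $\Z^n$-graded Lie algebras, for all $n$.
\item All Noetherian connected graded Hopf algebras have finite GK-dimension.
\item All Noetherian connected graded Hopf algebras have finite injective dimension.
\end{enumerate}
\end{cor}

The two theorems are unconditional. However, \emph{we do not prove Conjecture \ref{conj:SW}}, not even for positively graded Lie algebras, and our arguments do not cover ungraded connected Hopf algebras.

The proof uses the Etingof--Kazhdan theory to replace $H$ by a graded Lie bialgebra, whose cobracket is then shown to have finite rank. There are two cases. In the absence of finite-dimensional normal sub-bialgebras, we apply to the Drinfeld double a variant of the lemma of Mathieu \cite{M1} that handles the class $\Vs$ in \cite{AM}. Otherwise, the problem becomes one about derivations of negative degree.

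\section{Conventions and Preliminaries}\label{sec:prelim}

\subsection{\it Conventions about gradings}

As in \cite{AM}, the homogeneous components of a graded vector space are required to be finite-dimensional. For a $\Z$-graded space $M$, the notations $M_{\geq n}$ and $M_{\leq n}$ have their usual meaning, $M^+=M_{\geq 1}$, $M^-=M_{\leq -1}$, and $M^\vee$ is the graded dual.

A \emph{connected graded} Hopf algebra is a Hopf algebra $H=\oplus_{n\geq 0}H_n$ with $H_0=K$ whose structure maps preserve the degree. Its antipode is bijective, so left and right Noetherianity coincide. If $H$ is Noetherian, then it is finitely generated; so the convention above is no restriction.

A \emph{graded Lie bialgebra} is a graded Lie algebra $\fg=\oplus_{n\geq1}\fg_n$ with a degree-preserving cobracket $\delta:\fg\to\Lambda^2\fg\subset\fg\otimes\fg$. This means that $\delta$ extends to an odd derivation of square zero of the exterior algebra $\Lambda\fg$, and that
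\begin{align}\label{eq:cocycle}
\delta([x,y])=x.\delta(y)-y.\delta(x),\qquad x,y\in\fg.
\end{align}
A \emph{sub-bialgebra} is a graded subalgebra $\fa$ with $\delta(\fa)\subset\fa\otimes\fa$. It is \emph{normal} if it is also an ideal. A \emph{bi-ideal} is a graded ideal $\fm$ with $\delta(\fm)\subset\fm\otimes\fg+\fg\otimes\fm$; then $\fg/\fm$ is a graded Lie bialgebra. Normal sub-bialgebras are bi-ideals.

\subsection{\it From Hopf algebras to Lie bialgebras}

A Lie bialgebra is \emph{conilpotent} if it is a union of finite-dimensional Lie subcoalgebras whose duals are nilpotent Lie algebras. Graded Lie bialgebras are conilpotent. A Hopf algebra is \emph{connected} if its coradical is $K$.

Etingof and Kazhdan \cite{EK} constructed an invertible quantization functor for Lie bialgebras, given by universal formulas. Etingof and Gelaki showed that in the conilpotent case one can set $\hbar=1$ in these formulas.

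\begin{theorem}\label{thm:EK} \cite{EK,EG}
There is an equivalence $Q$ from the category of conilpotent Lie bialgebras to the category of connected Hopf algebras. As a functor to vector spaces, $Q$ is the symmetric algebra: $Q(\fg)=S(\fg)$ and $Q(f)=S(f)$.
\end{theorem}

In \cite{EG} this is expressed in terms of the prounipotent Poisson group $G$ with Lie algebra $\fg^*$, whose ring of functions is identified with $S(\fg)$ by the exponential map. The formulas depend only on an associator, which can be chosen with rational coefficients. We use nothing about $Q$ beyond the statement above.

Let $\fu=Ku$ be the one-dimensional Lie bialgebra.

\begin{lemma}\label{lem:dict}
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item The connected graded Hopf algebras are, up to isomorphism, the $Q(\fg)$ with $\fg$ a graded Lie bialgebra, graded as $S(\fg)$.
\item We have $Q(\fu)=K[u]$ with $u$ primitive, and $P(Q(\fg))=\Ker\delta$.
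\item If $\fg$ is graded and $\delta=0$, then $Q(\fg)=U(P(Q(\fg)))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $H=Q(\fg)$ be connected graded. For $\lambda\in K^\times$, the automorphism of $H$ that acts by $\lambda^n$ on $H_n$ is of the form $S(\sigma_\lambda)$, where $\sigma_\lambda$ is an automorphism of $\fg$. Hence $\fg=S^1(\fg)$ is a graded subspace of $H$, its bracket and cobracket preserve the degree, and $H=S(\fg)$ as graded spaces. Since $H_0=K$, we have $\fg_0=0$. The converse is obtained in the same way.

(b) Give $u$ degree one. Then $u$ is primitive in $Q(\fu)$. For any connected Hopf algebra $H$, the map $U(P(H))\to H$ is injective, because it is injective on primitive elements. So $Q(\fu)=K[u]$, by comparing dimensions. Now evaluation at $u$ identifies $\Hom(\fu,\fg)$ with $\Ker\delta$, and $\Hom(K[u],Q(\fg))$ with $P(Q(\fg))$. It remains to recall that $Q$ is fully faithful.

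(c) By (b), the two sides have the same Hilbert series.
\end{proof}

\subsection{\it Lie bialgebras of Noetherian type}

We say that a graded Lie bialgebra $\fg$ is of \emph{Noetherian type} if $Q(\fg)$ is Noetherian.

\begin{lemma}\label{lem:basic}
Let $\fg$ be of Noetherian type.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item Its sub-bialgebras and its quotients by bi-ideals are of Noetherian type.
\item Ascending chains of sub-bialgebras, or of bi-ideals, stabilize.
\item Every sub-bialgebra is finitely generated as a Lie algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $Q$ preserves injections and surjections. A connected graded Hopf algebra is a free module over any graded Hopf subalgebra \cite[Theorem 4.4]{MM}, and (a) follows.

Let $\fa$ be the union of an ascending chain of sub-bialgebras $\fa_i$. Then $Q(\fa)=\cup_i\,Q(\fa_i)$ is Noetherian, hence finitely generated, so the chain stabilizes. For a chain of bi-ideals $\fm_i$, consider the kernels of the maps $Q(\fg)\to Q(\fg/\fm_i)$. This proves (b).

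If $\fa$ is a sub-bialgebra, then by \eqref{eq:cocycle} so is the Lie subalgebra generated by $\fa_{\leq n}$. Therefore (c) follows from (b).
\end{proof}

\section{The double and the class \texorpdfstring{$\Vs$}{V}}\label{sec:double}

\noindent The aim of this section is to construct normal sub-bialgebras that avoid a given finite-dimensional subspace.

\subsection{\it Lie algebras without degree zero}

The next lemma is a one-sided version of \cite[Lemma 22]{M1}, in the special case $\Lc_0=0$. Nothing is assumed about $\Lc^-$.

\begin{lemma}\label{lem:V}
Let $\Lc$ be a $\Z$-graded Lie algebra with $\Lc_0=0$. If $\Lc^+$ is nonzero and finitely generated, then $\Lc\neq[\Lc,\Lc]$.
\end{lemma}

\begin{proof}
Let $d$ be the largest integer such that $\Lc_d\not\subset[\Lc^+,\Lc^+]$ and $d>0$. It is enough to show that
\begin{align*}
[\Lc_{-i},\Lc_{d+i}]\subset[\Lc^+,\Lc^+]\qquad\text{for all } i\geq1.
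\end{align*}
We use induction on $i$. By the choice of $d$, the space $\Lc_{d+i}$ is the sum of the $[\Lc_a,\Lc_b]$ with $a,b\geq1$ and $a+b=d+i$. We have
\begin{align*}
[\Lc_{-i},[\Lc_a,\Lc_b]]\subset[\Lc_{a-i},\Lc_b]+[\Lc_{b-i},\Lc_a].
\end{align*}
The first summand lies in $[\Lc^+,\Lc^+]$ if $a>i$, and it is zero if $a=i$. If $a<i$, it equals $[\Lc_{-k},\Lc_{d+k}]$ with $k=i-a<i$, and the induction hypothesis applies. The second summand is symmetric to the first.
\end{proof}

\subsection{\it Ideals of the double}

Let $\fg$ be a graded Lie bialgebra. Its Drinfeld double \cite{Dr} is the $\Z$-graded Lie algebra
\begin{align*}
\fd=\fg\oplus\fg^\vee,\qquad \fd^+=\fg,\qquad \fd^-=\fg^\vee,\qquad\fd_0=0.
\end{align*}
The bracket of $\fg^\vee$ is the transpose of $\delta$, and the canonical symmetric bilinear form on $\fd$ is invariant. Thus for $\varphi\in\fg^\vee$ and $x\in\fg$, the component of $[\varphi,x]$ in $\fg$ is $(\id\otimes\varphi)\delta(x)$.

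\begin{lemma}\label{lem:ideal}
If $\Jc$ is a graded ideal of $\fd$, then $\Jc^+$ is a normal sub-bialgebra of $\fg$.
\end{lemma}

\begin{proof}
Clearly $\Jc^+$ is an ideal of $\fg$. It is stable under all the maps $(\id\otimes\varphi)\delta$, so $\delta(\Jc^+)\subset\Jc^+\otimes\fg$. By skew-symmetry, $\delta(\Jc^+)\subset\Jc^+\otimes\Jc^+$.
\end{proof}

\begin{prop}\label{prop:avoid}
Let $\fg\neq0$ be of Noetherian type, and assume that it has no nonzero finite-dimensional normal sub-bialgebra. For any finite-dimensional subspace $A\subset\fg$, there is a nonzero normal sub-bialgebra $\fn$ with $\fn\cap A=0$.
\end{prop}

\begin{proof}
Let $\mathcal F$ be the set of graded ideals $\Jc$ of $\fd$ with $\Jc^+\neq0$. It contains $\fd$. Choose $\Jc\in\mathcal F$ such that $B=\Jc\cap A$ has minimal dimension. If $B=0$, we take $\fn=\Jc^+$.

Assume that $B\neq 0$. Every member of $\mathcal F$ contained in $\Jc$ contains $B$. So the intersection $\Mc$ of these members belongs to $\mathcal F$. By Lemma \ref{lem:ideal} and our hypothesis, $\Mc^+$ is infinite-dimensional. By Lemma \ref{lem:basic}(c) it is finitely generated, and therefore it is not abelian. Hence $[\Mc,\Mc]$ belongs to $\mathcal F$, and the definition of $\Mc$ gives $\Mc=[\Mc,\Mc]$. This contradicts Lemma \ref{lem:V}.
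\end{proof}

\section{Derivations of negative degree}\label{sec:der}

\noindent We now turn to the Lie bialgebras that do have a finite-dimensional normal sub-bialgebra.

\subsection{\it A chain of subalgebras}

\begin{prop}\label{prop:der}
Let $L=\oplus_{n\geq1}L_n$ be a graded Lie algebra and let $D$ be a derivation of degree $-j<0$. If every ascending chain of $D$-stable graded subalgebras stabilizes, then $D(L)$ is finite-dimensional.
\end{prop}

\begin{proof}
If $M$ is a $D$-stable graded subalgebra, so is the subalgebra generated by $M_{\leq n}$. Hence every such $M$ is finitely generated. In particular, the $m$-th term of the lower central series of $L$ has finite codimension. It is $D$-stable and lies in $L_{\geq m}$. It follows that, for any $m$,
\begin{align}\label{eq:deep}
D^k(L)\subset L_{\geq m}\qquad\text{for } k\gg0.
\end{align}

Set $I_k=\Ker D\cap D^k(L)=D^k(\Ker D^{k+1})$, so that $I_0\supset I_1\supset\cdots$. For $x\in\Ker D^{k+1}$ and $y\in\Ker D^{l+1}$, the Leibniz rule gives
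\begin{align}\label{eq:leibniz}
D^{k+l}[x,y]=\binom{k+l}{k}[D^kx,D^ly],\qquad D^{k+l+1}[x,y]=0.
\end{align}
Thus $[I_k,I_l]\subset I_{k+l}$. In particular $I_1$ is a $D$-stable graded subalgebra. It is generated by finitely many homogeneous elements, say of degree $\leq d$.

\smallbreak
(i) Assume that $I_1$ is finite-dimensional. By \eqref{eq:deep} we have $I_k=0$ for some $k$. Since $D$ is locally nilpotent, this implies $D^k(L)=0$. So $D$ restricts to a nilpotent endomorphism of $D(L)$ with finite-dimensional kernel $I_1$. Hence $D(L)$ is finite-dimensional.

\smallbreak
(ii) Assume that $I_1$ is infinite-dimensional; we will reach a contradiction. For a homogeneous $x\neq0$, let $o(x)$ be the largest $k$ with $D^kx\neq0$, and call $o(x)/\deg x$ the \emph{slope} of $x$. For $0\leq\theta\leq1/j$, set
\begin{align*}
L(\theta)=\bigoplus_{n\geq1}\,L_n\cap\Ker D^{\lfloor\theta n\rfloor+1}.
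\end{align*}
Its nonzero homogeneous elements are those of slope $\leq\theta$. By \eqref{eq:leibniz}, $L(\theta)$ is a subalgebra. It is $D$-stable, because $o(x)\leq\theta n$ implies $o(x)-1\leq\theta(n-j)$.

Being finitely generated and infinite-dimensional, $I_1$ is not nilpotent. So for each $k\geq1$, some iterated bracket $a_k$ of $k$ generators of $I_1$ is nonzero. It belongs to $I_k$, and its degree $w_k$ satisfies $k\leq w_k\leq kd$. For $0\leq i\leq k$ we have $a_k\in I_i$, that is, $a_k=D^ix$ for a homogeneous $x$ with $o(x)=i$. The slope of this $x$ is
\begin{align*}
\frac{i}{w_k+ij}=\frac{s}{1+js},\qquad\text{where } s=\frac{i}{w_k}.
\end{align*}
As $i$ and $k$ vary, the closure of the set of numbers $s$ contains $[0,1/d]$. Hence there is an infinite increasing sequence of slopes $\theta_1<\theta_2<\cdots<1/j$. The chain of subalgebras $L(\theta_1)\subset L(\theta_2)\subset\cdots$ is then strictly ascending, contrary to the hypothesis.
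\end{proof}

\subsection{\it Central extensions}

\begin{lemma}\label{lem:central}
Let $\fn$ be a nonzero finite-dimensional normal sub-bialgebra of a graded Lie bialgebra $\fg$. Then $\fn$ contains a homogeneous element $z\neq0$ which is central in $\fg$ and satisfies $\delta(z)=0$.
\end{lemma}

\begin{proof}
The lowest component of $\fn$ is killed by $\delta$. Let $z\neq0$ be a homogeneous element of $\fn\cap\Ker\delta$ of maximal degree. We show that $[z,\fg_n]=0$ by induction on $n$. For $x\in\fg_n$, the tensor $\delta(x)$ involves only elements of degree $<n$, so $\delta([z,x])=z.\delta(x)=0$. Thus $[z,x]$ lies in $\fn\cap\Ker\delta$, in a degree higher than that of $z$. Hence it is zero.
\end{proof}

For such an element $z$, the line $Kz$ is a bi-ideal.

\begin{prop}\label{prop:central}
Let $\fg$ be of Noetherian type and let $z\neq0$ be a homogeneous central element with $\delta(z)=0$. If the cobracket of $\fg/Kz$ has finite rank, then so does the cobracket of $\fg$.
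\end{prop}

\begin{proof}
Set $\fb=\{x\in\fg\mid\delta(x)\in z\wedge\fg\}$. Then $L=\fb/Kz$ is the kernel of the cobracket of $\fg/Kz$. So $\fb$ is a graded subalgebra of finite codimension in $\fg$.

Let $x\in\fb$ and write $\delta(x)=z\wedge y$. The element $y$ is unique modulo $Kz$. In $\Lambda^3\fg$ we have
\begin{align*}
0=\delta(\delta(x))=-z\wedge\delta(y).
\end{align*}
Therefore $\delta(y)\in z\wedge\fg$, i.e.\ $y\in\fb$. Hence $x\mapsto y$ induces a linear map $D:L\to L$ of degree $-\deg z$. Since $z$ is central, \eqref{eq:cocycle} says that $D$ is a derivation.

The preimage in $\fb$ of a $D$-stable graded subalgebra of $L$ is a sub-bialgebra of $\fg$. By Lemma \ref{lem:basic}(b) and Proposition \ref{prop:der}, $D(L)$ is finite-dimensional. So $\delta(\fb)$ is finite-dimensional, and so is $\delta(\fg)$.
\end{proof}

\section{The rank of the cobracket}\label{sec:rank}

\begin{theorem}\label{thm:rank}
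The cobracket of a graded Lie bialgebra of Noetherian type has finite rank.
\end{theorem}

\begin{proof}
Let $\fg$ be a counterexample. By Lemma \ref{lem:basic}(a,b), after passing to a quotient we can assume that the cobracket of $\fg/\fm$ has finite rank for every bi-ideal $\fm\neq0$. By Lemma \ref{lem:central} and Proposition \ref{prop:central}, $\fg$ has no nonzero finite-dimensional normal sub-bialgebra.

Let $V$ be a finite-dimensional graded subspace which generates $\fg$. Let $A$ be the span of the elements $(\id\otimes\varphi)\delta(y)$, for $y\in V$ and $\varphi\in\fg^\vee$. This is a finite-dimensional graded subspace, and $\delta(V)\subset A\otimes A$ by skew-symmetry. Let $\fc$ be the ideal generated by $A$. By \eqref{eq:cocycle},
\begin{align}\label{eq:c}
\delta(\fg)\subset\fc\otimes\fc.
\end{align}
Proposition \ref{prop:avoid} provides a normal sub-bialgebra $\fn\neq0$ with $\fn\cap A=0$. Let $\pi:\fg\to\fg/\fn$ be the projection.

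\smallbreak
First, we show that $[\fn,\fc]=0$. For $x\in\fn$ and $y\in V$ we have
\begin{align*}
x.\delta(y)=\delta([x,y])+y.\delta(x)\in\fn\otimes\fn.
\end{align*}
Write $\delta(y)=\sum_i a_i\otimes b_i$, where $(b_i)$ is a basis of $A$, and apply $\id\otimes\pi$ to $x.\delta(y)$. Since $[x,b_i]\in\fn$, we get
\begin{align*}
\sum_i\,[x,a_i]\otimes\pi(b_i)=0.
\end{align*}
The $\pi(b_i)$ are linearly independent, so $[x,a_i]=0$ for all $i$. When $y$ runs over $V$, the $a_i$ span $A$. Thus $A$ centralizes $\fn$. The centralizer of an ideal is an ideal, hence $[\fn,\fc]=0$.

\smallbreak
Next, $\fn\cap\fc$ is a normal sub-bialgebra by \eqref{eq:c}. It is abelian by the previous step, and finitely generated by Lemma \ref{lem:basic}(c). So it is finite-dimensional, hence zero. It follows that $\pi\otimes\pi$ is injective on $\fc\otimes\fc$. By \eqref{eq:c}, the cobrackets of $\fg$ and of $\fg/\fn$ have the same rank. The first rank is infinite and the second is finite, a contradiction.
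\end{proof}

\section{Ore extensions}\label{sec:ore}

\subsection{\it Removing one generator}

\begin{lemma}\label{lem:ore}
Let $\fa$ be a graded Lie bialgebra and let $N$ be an integer such that $\delta(\fa_{\geq N})=0$ and $\fa\neq\fa_{\geq N}$. There is a sub-bialgebra $\fa'\supset\fa_{\geq N}$ of codimension one such that
\begin{align*}
Q(\fa)=Q(\fa')[x;\partial]
\end{align*}
for a homogeneous element $x$ of positive degree.
\end{lemma}

\begin{proof}
The lowest component of $\fa$ has degree $<N$ and is not contained in $[\fa,\fa]$. Let $d$ be the largest integer $<N$ with $\fa_d\not\subset[\fa,\fa]$. Then $\fa_{\leq d}+\fa_{\geq N}$ generates $\fa$. Choose a nonzero linear form $\varphi$ on $\fa$ which vanishes on $[\fa,\fa]$ and on $\fa_n$ for $n\neq d$, and set $\fa'=\Ker\varphi$.

By \eqref{eq:cocycle}, the map $(\id\otimes\varphi)\delta$ is a derivation of $\fa$, of degree $-d$. It kills $\fa_{\leq d}$ and $\fa_{\geq N}$, so it is zero. Hence $\delta(\fa)\subset\fa'\otimes\fa'$. In particular $\fa'$ is a sub-bialgebra, and $\varphi$ defines a morphism of Lie bialgebras $\fa\to\fu$.

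Set $H=Q(\fa)$. For $h\in H$, let $\xi(h)$ be the coefficient of $u$ in $Q(\varphi)(h)\in K[u]$. The form $\xi$ vanishes on $H_n$ for $n\neq d$, and $\xi(hh')=\xi(h)\varepsilon(h')+\varepsilon(h)\xi(h')$. So
\begin{align*}
E=(\id\otimes\xi)\Delta
\end{align*}
is a derivation of $H$ of degree $-d$. Pick $x\in\fa_d$ with $\varphi(x)=1$. Then $E(x)=1$.

Set $B=\Ker E$. If $E^{m+1}(h)=0$, then $E^m(h)\in B$ and $h-E^m(h)x^m/m!$ is killed by $E^m$. It follows that $H=\oplus_{m\geq0}\,Bx^m$. Moreover $E([x,b])=0$ for $b\in B$. Hence $H=B[x;\ad x]$.

Finally, $Q(\fa')$ is a subcoalgebra on which $\xi$ vanishes, so $Q(\fa')\subset B$. Both have Hilbert series $(1-t^d)$ times that of $H$. Therefore they are equal.
\end{proof}

\subsection{\it Vanishing of Ext groups}

The idea of following the groups $\Ext^i(K,H)$ along a chain of Hopf subalgebras comes from the cocommutative theory of F\'elix, Halperin and Thomas \cite{FHT}. We need only the two standard facts below.

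\begin{lemma}\label{lem:depth}
Let $B$ be a Noetherian connected graded algebra and let $C=B[x;\partial]$ be a graded Ore extension, with $\deg x>0$. Let $n\geq 0$. If $\Ext^i_B(K,B)=0$ for all $i<n$, then $\Ext^i_C(K,C)=0$ for all $i\leq n$.
\end{lemma}

\begin{proof}
Filter $C$ by the degree in $x$, so that $\gr C$ is the polynomial ring $B[x]$. By Rees' lemma, $\Ext^i_{B[x]}(K,B[x])\simeq\Ext^{i-1}_B(K,B)$, which is zero for $i\leq n$. A graded resolution of $K$ by finitely generated free $\gr C$-modules lifts to a filtered resolution $F_\bullet$ by finitely generated free $C$-modules \cite[\S7.6]{MR}. Each term of $\Hom_C(F_\bullet,C)$ has an exhaustive filtration which is bounded below, and the associated graded complex is exact in degrees $\leq n$. So the complex itself is exact in these degrees.
\end{proof}

\begin{lemma}\label{lem:inj}
Let $C$ be a Noetherian connected graded algebra. If the groups $\Ext^i_C(K,C)$ of the left module $K$ vanish for all $i$, then the right module $C$ has infinite injective dimension.
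\end{lemma}

\begin{proof}
Let $F_\bullet$ be a resolution of $K$ by finitely generated free modules. The dual complex $0\to F_0^*\to F_1^*\to\cdots$ is exact. So for $n\geq 1$, its truncation at $F_n^*$ is a free resolution of the cokernel $T_n$ of $F_{n-1}^*\to F_n^*$. Dualizing again, we find $\Ext^n_C(T_n,C)\simeq K$.
\end{proof}

\section{Proof of the Main Result}

\subsection{\it The structure theorem}

\begin{mtheorem}
Let $H$ be a Noetherian connected graded Hopf algebra and let $N$ be large enough. Then $H$ is obtained from $U(P(H)_{\geq N})$ by finitely many Ore extensions, through graded Hopf subalgebras.
\end{mtheorem}

\begin{proof}
By Lemma \ref{lem:dict}(a), we can write $H=Q(\fg)$ with $\fg$ of Noetherian type. The cobracket preserves the degree, and it has finite rank by Theorem \ref{thm:rank}. So $\delta(\fg_{\geq N})=0$ for $N$ large enough.

Set $r=\dim\fg/\fg_{\geq N}$. Applying Lemma \ref{lem:ore} $r$ times, we obtain sub-bialgebras
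\begin{align*}
\fg=\fa^{(r)}\supset\fa^{(r-1)}\supset\cdots\supset\fa^{(0)}=\fg_{\geq N}
\end{align*}
with $Q(\fa^{(i)})=Q(\fa^{(i-1)})[x_i;\partial_i]$. By Lemma \ref{lem:dict}(b,c), we have $Q(\fg_{\geq N})=U(P(H)_{\geq N})$.
\end{proof}

\subsection{\it The consequences}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
We keep the notation of the previous proof.

(i) $\Rightarrow$ (ii). The kernel and the image of $\delta$ are finite-dimensional, so $\fg$ is finite-dimensional. Hence the graded space $H=S(\fg)$ has polynomial growth.

(ii) $\Rightarrow$ (iii). This is \cite[Corollary 6.10]{Zh}, see also \cite[Theorem 3.3(vii)]{Br}.

(iii) $\Rightarrow$ (iv). This is clear.

(iv) $\Rightarrow$ (i). Assume that $P(H)$ is infinite-dimensional. Then $r=\dim\fg/\fg_{\geq N}$ tends to infinity with $N$. All the algebras $Q(\fa^{(i)})$ are Noetherian, so Lemma \ref{lem:depth} gives $\Ext^i_H(K,H)=0$ for $i<r$. Thus these groups vanish for all $i$. By Lemma \ref{lem:inj}, $H$ has infinite injective dimension on the right, and also on the left since the antipode is bijective.
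\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Statements (c) and (d) are equivalent by Theorem \ref{thm:equiv}. If $H$ is a Noetherian connected graded Hopf algebra, then its Hopf subalgebra $U(P(H))$ is Noetherian. So (a) implies (c), again by Theorem \ref{thm:equiv}. Taking $H=U(L)$, we see that (c) implies (a). Clearly (b) implies (a).

Assume (a), and let $\Lc$ be a $\Z^n$-graded Lie algebra with $U(\Lc)$ Noetherian. Write $\Lc=\Lc'\oplus\Lc''\oplus\Lc'''$ according as the first coordinate of the degree is positive, negative or zero. These three subalgebras have Noetherian enveloping algebras. So $\Lc'$ and $\Lc''$ are finitely generated, and the absolute value of the first coordinate makes them positively graded Lie algebras. They are finite-dimensional by (a). Since $\Lc'''$ is $\Z^{n-1}$-graded, (b) follows by induction on $n$.
\end{proof}

\begin{remark}\label{rem:example}
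In Theorems \ref{thm:main} and \ref{thm:equiv}, one cannot replace ``Noetherian'' by ``finitely generated''. Let $\Lc$ be the $\Z$-graded Lie algebra with basis $x$, $y$ and $p_i$ for odd $i\in\Z$, of degrees $2$, $-2$ and $i$, whose nonzero brackets are
\begin{align*}
[x,p_i]=p_{i+2},\qquad[y,p_i]=p_{i-2}.
\end{align*}
The Lie algebra $\fd=\Lc\ltimes\Lc^\vee$ satisfies $\fd_0=0$, and its canonical invariant form puts $\fd^+$ and $\fd^-$ in duality. So $\fg=\fd^+$ is an infinite-dimensional graded Lie bialgebra with double $\fd$. Both $\fd^+$ and $\fd^-$ are generated in degrees of absolute value $\leq2$.

Set $H=Q(\fg)$. The space $P(H)=\Ker\delta$ is the annihilator of $[\fd^-,\fd^-]$, so it is finite-dimensional. The Hopf subalgebra generated by $H_{\leq2}$ is $Q(\fa)$ for a sub-bialgebra $\fa$ containing $\fg_{\leq2}$, so it is the whole of $H$. Yet $H=S(\fg)$ grows faster than any polynomial.
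\end{remark}

\begin{remark}
The grading is needed in Theorem \ref{thm:rank} for the arguments given here, which use only the conclusions of Lemma \ref{lem:basic}. For instance, the Lie bialgebra $\mathfrak{sl}(2)[t]$ of the Yangian is conilpotent and finitely generated, its cobracket has infinite rank, and its double $\mathfrak{sl}(2)((t^{-1}))$ is simple, so there is no analogue of Proposition \ref{prop:avoid}. We do not know whether Conjecture \ref{conj:SW} implies that all Noetherian connected Hopf algebras, graded or not, have finite GK-dimension.
\end{remark}

\end{document}
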